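\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tr}{{}^t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\fin}{\hfill $\square$ \vspace{4mm}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}
\newenvironment{proo}{{\flushleft \bf Proof :}}{\fin}

\begin{document}

\begin{center}
{\bf \Large On flops of smooth fourfolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\section{Introduction}

According to a conjecture of Bondal--Orlov \cite{BO} and Kawamata \cite{Ka}, two smooth varieties related by a flop $X \to Y \leftarrow X'$ have equivalent derived categories. This was proved for threefolds by Bridgeland \cite{Br}, and his theorem extends to flops with one-dimensional fibres (\cite{Ch}, \cite{VdB}). For larger fibres, the known results rely on an explicit local model (as for Mukai flops \cite{Ka}, \cite{Na1} and stratified Mukai flops of type $A$ \cite{CKL}) or on a symplectic form \cite{Kal}. Toda and Uehara \cite{TU} constructed tilting bundles for some morphisms with two-dimensional fibres, but this does not by itself compare the two sides of a flop. The first open case is that of a fourfold in which a surface is contracted to a point; such flops appear in the recent list of problems \cite{JS}.

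The most natural candidate for an equivalence is the functor $\Phi$ defined by the fibre product $Z = X\times_Y X'$. On Chow groups, correspondences of this kind can often be understood by deforming the flop: see \cite{LLW} for Mukai flops and \cite{CF}, \cite{FW} for stratified ones. Having obtained in this way an isomorphism of Chow groups for the flop of type $E_{6,I}$, Chaput and Fu \cite{CF} ask whether their functor is also an equivalence. No such implication holds in general: for the 8-dimensional flop of $T^*G(2,4)$, Namikawa \cite{Na2} showed that $\Phi$ is bijective on Grothendieck groups without being an equivalence.

Our first result (Theorem \ref{criterion}) is that in dimension four the question is purely numerical. For any two small resolutions of a Gorenstein fourfold, $\Phi$ is an equivalence if and only if it preserves the Euler form and the class of the structure sheaf. When $Z$ is reduced and equidimensional, it is enough to check one intersection number. In particular, the deformation method does produce derived equivalences in dimension four (Corollary \ref{deformation}).

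Our second result (Theorem \ref{dichotomy}) proves the conjecture for fourfold flops such that each fibre contains at most one surface, these surfaces are normal and rational, and $Z$ is reduced and $S_2$. No local model is assumed. Over a neighbourhood of each point of $Y$, the kernel is either the fibre product or the graph of the flop. Both are needed: the graph fails for the Mukai flop, and we construct a flop of smooth projective fourfolds, with a single two-dimensional fibre, for which the fibre product fails (Example \ref{ex2}).

The starting point is the use of the intersection theorem in \cite{BKR} and \cite{BM}. For fourfold flops the inequality in that theorem turns out to be an equality, so it gives no vanishing. What it does give is that the obstruction to being an equivalence has a sign, which allows us to detect it in cohomology. The comparison of $Z$ with the derived fibre product is borrowed from Bodzenta and Bondal \cite{BB}, who treat one-dimensional fibres. We do not prove the conjecture for all fourfold flops: when a fibre contains several surfaces, or when $Z$ is not reduced, we only obtain the numerical criterion.

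\section{The fibre product functor}

We work over $\C$, and $D(X)$ denotes the bounded derived category of coherent sheaves on $X$. Let $Y$ be a normal projective Gorenstein fourfold, and let $f: X \to Y$ and $f': X' \to Y$ be two small projective resolutions. They are crepant, $Y$ has rational singularities, and $f,f'$ are isomorphisms exactly over the smooth locus $U$ of $Y$. We say that $X \dasharrow X'$ is a {\em flop} if there is an $f$-ample line bundle $L$ whose strict transform $L'$ has an $f'$-ample inverse. This condition is not needed in the present section.

The fibres of $f$ and $f'$ have dimension at most two. The scheme $Z = X \times_Y X'$ has dimension four, and its four-dimensional components are the graph closure $\Gamma$ and the products $S \times S'$ of two surfaces contracted to the same point. The same description applies to $X' \times_Y X'$. By the Hodge index theorem for semismall maps \cite{dCM}, the intersection matrix of the surfaces contracted to points by $f$ (or by $f'$) is positive definite.

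Let $p,p'$ be the projections of $X \times X'$. A coherent sheaf $K$ on $Z$ has a 4-cycle $[K]$ and defines a functor
$$\Phi_K = Rp_*(K \otimes^{L} p'^*(\,\cdot\,)) : D(X') \to D(X).$$
For kernels and correspondences, the first factor is always the target. For a closed point $a \in X'$ we set $K_a = \Phi_K(\co_a)$. We write $\Phi = \Phi_{\co_Z}$ and $E_a = \Phi(\co_a)$.

\begin{theo}\label{criterion}
(i) The functor $\Phi$ is an equivalence if and only if $\operatorname{ch}\Phi(\co_{X'}) = 1$ and $\chi(\Phi G,\Phi G') = \chi(G,G')$ for all $G,G' \in D(X')$.

(ii) If $Z$ is reduced and equidimensional, the following are equivalent:
\begin{itemize}
\item[(a)] $\Phi$ is an equivalence;
\item[(b)] $[Z]$ is an isomorphism of integral Chow motives, with inverse $\tr[Z]$;
\item[(c)] $([Z]_* h^2)^2 = h^4$ for some ample class $h$ on $X'$.
\end{itemize}
\end{theo}

\begin{rem}
No assumption is made on the number of components of the fibres, on their singularities, or on the relative Picard number. In (i), $Z$ may have multiple or embedded components.
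\end{rem}

The proof needs some preparation; we refer to \cite[chapters 5 and 7]{Huy} for the formalism of Fourier--Mukai functors. Since $p^*\omega_X$ and $p'^*\omega_{X'}$ agree on $Z$, the left and right adjoints of $\Phi_K$ have the same kernel, namely the transpose of $K^\vee \otimes p'^*\omega_{X'}[4]$, where $K^\vee$ is the derived dual. We denote this common adjoint by $\Phi_K^*$. For two sheaves $K,M$ on $Z$, let $H(K,M) \in D(X' \times X')$ be the kernel of $\Phi_K^*\Phi_M$, obtained by convolution. By adjunction, its derived fibre at $(a,b)$ is
\begin{equation}\label{fibre}
H(K,M)|_{(a,b)} \simeq \RHom(K_a,M_b)[4].
\end{equation}
Thus $H(K,M)$ is supported on $X' \times_Y X'$, and it has a 4-cycle, the alternating sum of those of its cohomology sheaves. The term of lowest degree in the Grothendieck--Riemann--Roch formula gives
\begin{equation}\label{cycle}
[H(K,M)] = \tr[K] \circ [M] \quad \mbox{in } H^8(X' \times X',\mathbb Q).
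\end{equation}
As $\omega_X$ is trivial near each fibre of $f$, Serre duality reads
\begin{equation}\label{serre}
\Ext^i(K_a,M_b) \simeq \Ext^{4-i}(M_b,K_a)^*.
\end{equation}

\begin{lemm}\label{splitting}
Let $K$ be the structure sheaf of a closed subscheme of $Z$ containing $\Gamma$. Then the unit of adjunction gives a decomposition $H(K,K) \simeq \co_\Delta \oplus Q_K$. The support of $Q_K$ lies over $Y \setminus U$ and is stable under the exchange of the two factors. The functor $\Phi_K$ is an equivalence if and only if $Q_K = 0$.
\end{lemm}

\begin{proo}
Units and counits of adjunction are induced by morphisms of kernels \cite{CW}. Since $\Phi_K^*$ is both a right and a left adjoint, we get morphisms $\co_\Delta \to H(K,K) \to \co_\Delta$. For $b \in U$, both $\Phi_K$ and $\Phi_K^*$ send $\co_b$ to $\co_b$, so these morphisms induce isomorphisms on $\co_b$. Hence they are isomorphisms over $U$, and their composite is a non-zero scalar. This gives the decomposition. By (\ref{fibre}), $(a,b)$ lies in $\Supp Q_K$ if and only if $\dim \Ext^*(K_a,K_b) > \dim \Ext^*(\co_a,\co_b)$, which is a symmetric condition by (\ref{serre}). Finally, $\Phi_K$ is fully faithful if and only if $Q_K=0$, and it is then an equivalence by \cite[Proposition 7.6]{Huy}.
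\end{proo}

\begin{lemm}\label{tor}
Let $M$ be a coherent sheaf on $X \times X'$, let $B \subset X'$ be an irreducible closed subset of codimension $\beta \geq 1$, and let $b \in B$ be general. Then $M_b \in D^{\geq -\beta}$. If no associated point of $M$ lies over the generic point of $B$, then $M_b \in D^{\geq 1-\beta}$.
\end{lemm}

\begin{proo}
After shrinking $X'$, we may assume that $B$ is smooth and cut out by $\beta$ equations, and that the sheaves $T_i = \mathcal{T}or_i^{X'}(M,\co_B)$ are flat over $B$. Then $\cH^{-i}(M_b)$ is the restriction of $T_i$ to $X \times \{b\}$. The Koszul complex shows that $T_i = 0$ for $i > \beta$ and that $T_\beta$ is a subsheaf of $M$. By flatness, the associated points of $T_\beta$ lie over the generic point of $B$.
\end{proo}

The next lemma contains what is special about the fibre product. For $G \in D(X)$, we write $H^0(G) = \Hom(\co_X,G)$, and we call $G$ {\em acyclic} if $R\Gamma(G)=0$.

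\begin{lemm}\label{vanishing}
(i) We have $R^ip'_*\co_Z = 0$ for $i>0$, and $\co_{X'}$ is a direct summand of $p'_*\co_Z$. If $Z$ is reduced, then $Rp'_*\co_Z = \co_{X'}$. The same holds for $p$.

(ii) For $a \in X'$ and $y = f'(a)$, there is an exact triangle $C_a \to Lf^*\co_y \to E_a$, where $C_a$ is a complex with cohomology in degrees $\leq -1$. It is acyclic if $Rp'_*\co_Z = \co_{X'}$.

(iii) Let $M$ be a sheaf on $Z$ with $Rp'_*M = \co_{X'}$, and let $b$ be a point such that $M_b \in D^{\geq -r}$. Then for every $a$ we have
$$\Ext^i(E_a,M_b) = 0 \quad \mbox{for } i < \min(0,2-r),$$
and a morphism $E_a \to M_b$ which is zero on $H^0$ factors through $C_a[1]$.
\end{lemm}

\begin{proo}
Let $\mathbb K = L(f \times f')^*\co_{\Delta_Y}$ and $C = \tau_{\leq -1}\mathbb K$, so that we have a triangle $C \to \mathbb K \to \co_Z$ of complexes bounded above. Since $Rf_*\co_X = \co_Y$, the projection formula gives $Rp'_*\mathbb K = \co_{X'}$. The fibres of $Z \to X'$ have dimension at most two, so $R^ip'_*\co_Z = R^{i+1}p'_*C = 0$ for $i>0$. Restriction to $\Gamma$ splits the map $\co_{X'} \to p'_*\co_Z$. A local section of $p'_*\co_Z$ vanishing on $\Gamma$ takes the value zero at every point, because the fibres of $Z \to X'$ are proper, connected and meet $\Gamma$. This proves (i). Restricting the triangle to $X \times \{a\}$ gives (ii).

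In (iii), $R\Gamma(M_b) = \C$, hence $Rf_*M_b = \co_{f'(b)}$. We get an exact sequence
$$\Ext^{i-1}(C_a,M_b) \to \Ext^i(E_a,M_b) \to \Ext^i_Y(\co_y,\co_{f'(b)}).$$
The first term vanishes for $i<2-r$ and the last one for $i<0$. For $i=0$, the second map kills the morphisms which are zero on $H^0$.
\end{proo}

Let $K$ be as in Lemma \ref{splitting}. We say that $K$ is {\em good} if for every irreducible closed subset $B \subset X'$ of codimension $\beta \geq 2$, for general $b \in B$ and for all $a \in X'$, we have $\Ext^i(K_a,K_b) = 0$ for $i<2-\beta$. By Lemmas \ref{tor} and \ref{vanishing}, $\co_Z$ is good as soon as $Rp'_*\co_Z = \co_{X'}$.

\begin{prop}\label{purity}
Assume that $K$ is good. Then every irreducible component of $\Supp Q_K$ is a product $A \times B$ of two subvarieties of one fibre of $f'$. Let $\alpha,\beta$ be their codimensions in $X'$. At the generic point of $A \times B$, the complex $Q_K$ has a single non-zero cohomology sheaf, placed in degree $\alpha-2$. Moreover $\Ext^{2-\beta}(K_a,K_b) \neq 0$ for general $(a,b) \in A \times B$.
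\end{prop}

\begin{proo}
Let $T$ be a component, of codimension $c$ in $X' \times X'$, and let $A,B$ be its two projections. They lie in the exceptional locus, so $\alpha,\beta \geq 2$, and clearly $c \geq \alpha+\beta$. Let $(a,b) \in T$ be general. Goodness, applied to $B$ and (through (\ref{serre})) to $A$, shows that $\Ext^i(K_a,K_b)$ vanishes unless $2-\beta \leq i \leq 2+\alpha$. By (\ref{fibre}), the minimal free complex representing $Q_K$ at $(a,b)$ lies in degrees $[-2-\beta,\alpha-2]$.

Localize this complex at the generic point of $T$, where its cohomology is non-zero and of finite length. Over a regular local ring of dimension $c$, a finite free complex which starts in degree $m$ and has cohomology of finite length is exact in degrees $<m+c$ (the acyclicity lemma of \cite{PS}). Hence $c = \alpha+\beta$, the only cohomology is in degree $\alpha-2$, and the term of degree $-2-\beta$ is not zero. In particular $T = A \times B$. Since $T \subset X' \times_Y X'$, both factors lie in the same fibre.
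\end{proo}

\noindent {\bf Proof of the theorem : }
(i) An equivalence preserves the Euler form. If $\Phi$ is an equivalence, then $\Phi(\co_{X'}) = p_*\co_Z$ is indecomposable, hence equal to $\co_X$ by Lemma \ref{vanishing}.

Conversely, assume the numerical conditions. The sheaf $p_*\co_Z/\co_X$ has zero Hilbert polynomial, so $\Phi(\co_{X'}) = \co_X$. For every $G$ we then have
$$\chi(p'_*\co_Z \otimes^L G) = \chi(\Phi G) = \chi(\Phi\co_{X'},\Phi G) = \chi(G),$$
so that $p'_*\co_Z = \co_{X'}$ as well. Thus $\co_Z$ is good. Suppose that $Q = Q_{\co_Z}$ is non-zero, with support of dimension $d$, and let $h$ be an ample divisor on $X'$. Since the Euler form is preserved, the polynomial
$$\chi\big(Q \otimes (\co(mh) \boxtimes \co(nh))\big) = \chi\big(\Phi\co(-mh),\Phi\co(nh)\big) - \chi\big(\co(-mh),\co(nh)\big)$$
is zero. By Proposition \ref{purity}, the coefficient of $m^in^{d-i}$ in it is
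$$\frac{(-1)^i}{i!\,(d-i)!} \sum \ell_{A,B}\,(h^i \cdot A)(h^{d-i} \cdot B).$$
Here the sum runs over the components $A \times B$ with $\dim A = i$ and $\dim B = d-i$, and the lengths $\ell_{A,B}$ are positive. One of these sums is not empty, which is a contradiction.

(ii) By Lemma \ref{vanishing}, $\co_Z$ is good. Its associated points lie over points of codimension $0$ or $2$ in $X'$. So if $B$ has codimension $\beta \geq 3$ and $b \in B$ is general, Lemmas \ref{tor} and \ref{vanishing} give $\Ext^{2-\beta}(E_a,E_b)=0$ for all $a$. By Proposition \ref{purity} and the symmetry of $\Supp Q$, all the components of $\Supp Q$ are products $S'_i \times S'_j$ of contracted surfaces, and they have positive coefficients in the cycle $[Q]$. By (\ref{cycle}),
$$([Z]_*h^2)^2 - h^4 = [Q] \cdot (h^2 \times h^2),$$
which is positive unless $Q=0$. Thus (c) implies (a). Clearly (b) implies (c).

Assume (a). The correspondence $\tr[Z] \circ [Z]$ is represented by an integral 4-cycle on $X' \times_Y X'$, of the form $\Delta + \sum n_{ij}\, S'_i \times S'_j$. By (\ref{cycle}) its cohomology class is that of $\Delta$. The classes of the $S'_i$ are linearly independent, so all the $n_{ij}$ vanish. The transposed kernel also defines an equivalence \cite[Remark 7.7]{Huy}, so in the same way $[Z] \circ \tr[Z]$ is the diagonal of $X$. This proves (b). \fin

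\begin{coro}\label{deformation}
Let $\mathcal X \to \mathcal Y \leftarrow \mathcal X'$ be a flat projective family of diagrams as above over a smooth connected curve, such that $\mathcal X \times_{\mathcal Y} \mathcal X'$ is flat over the curve. If the fibre product functor is an equivalence for one member of the family (for instance, if one $Y_t$ is smooth), then it is an equivalence for every member.
\end{coro}

\begin{proo}
By flatness, $\operatorname{ch}(\co_{Z_t})$ is a locally constant section of $H^*(X_t \times X'_t,\mathbb Q)$. For one value of $t$, the induced cohomological transform preserves the Mukai pairing and the Mukai vector of the structure sheaf. So it does for all $t$, and Theorem \ref{criterion} (i) applies.
\end{proo}

\section{The graph or the fibre product}

We now show how to correct $\Phi$ when the numerical condition fails.

\begin{theo}\label{dichotomy}
Let $X \to Y \leftarrow X'$ be a flop of smooth projective fourfolds. Assume that every fibre of $f$ and of $f'$ contains at most one surface, that these surfaces (with their reduced structure) are normal and rational, and that $Z$ is reduced and satisfies Serre's condition $S_2$. Then $D(X) \simeq D(X')$.

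More precisely, there is a reduced union $W$ of components of $Z$, equal to $Z$ or to $\Gamma$ over a neighbourhood of each point of $Y$, such that $\Phi_{\co_W}$ is an equivalence and $[W]$ is an isomorphism of integral Chow motives.
\end{theo}

\begin{rem}
1). The fibres may contain any number of curves as further components, and the singularities of $Y$ need not be isolated.

2). Unlike Theorem \ref{criterion}, the proof uses that $X \dasharrow X'$ is a flop, in Step 5.

3). We do not know whether, for an arbitrary fourfold flop, some closed subscheme of $Z$ gives an equivalence.
\end{rem}

One more lemma will be used.

\begin{lemm}\label{sections}
Assume that $Z$ is reduced. Let $G \in D(X')$ and let $a$ be a point such that $\Hom(\co_a,G)=0$. Then every morphism $E_a \to \Phi(G)$ is zero on $H^0$.
\end{lemm}

\begin{proo}
By Lemma \ref{vanishing}, $\Phi(\co_{X'}) = \co_X$ and $R\Gamma(\Phi G) \simeq R\Gamma(G)$ for every $G$. On the other hand, with $Q = Q_{\co_Z}$, adjunction gives
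$$R\Gamma(\Phi G) = R\Gamma(\Phi^*\Phi G) = R\Gamma(G) \oplus R\Gamma(\Phi_Q G).$$
So $\Phi_QG$ is acyclic for every $G$, and $H^0(E_a)$ is spanned by the image under $\Phi$ of the quotient map $\co_{X'} \to \co_a$. A morphism $E_a \to \Phi(G)$ is adjoint to a morphism $\co_a \to G \oplus \Phi_QG$. The first component is zero by hypothesis, and the second becomes zero when composed with $\co_{X'} \to \co_a$.
\end{proo}

\noindent {\bf Proof of the theorem : }
Being connected and $S_2$, the scheme $Z$ is equidimensional \cite{Har}. Let $y \in Y$ be a point whose fibre in $X'$ contains a surface $S'$, and let $s' = S' \cdot S' >0$. Let $q \geq 0$ be the coefficient of $S' \times S'$ in $[Q_{\co_Z}]$. By (\ref{cycle}), $\tr[Z] \circ [Z]$ multiplies the class $[S']$ by $1+s'q$. In particular $[Z]_*[S'] \neq 0$. This class is supported on $f^{-1}(y)$, which therefore contains a surface $S$. We put $s = S \cdot S>0$ and define $\kappa,\kappa'$ by $[Z]_*[S'] = \kappa[S]$ and $\tr[Z]_*[S] = \kappa'[S']$. Then
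\begin{equation}\label{kappa}
\kappa\kappa' = 1+s'q.
\end{equation}
We call $y$ {\em bad} if $q>0$, that is, if $\kappa\kappa' \neq 1$. This condition is symmetric in $X$ and $X'$, so all that follows also holds with the two sides exchanged. By the proof of Theorem \ref{criterion} (ii), $Q_{\co_Z}$ is supported over the bad points.

Let $W$ be obtained from $Z$ by deleting the component $S \times S'$ over each bad point, and let $K = \co_W$. We have an exact sequence
$$0 \to \cJ \to \co_Z \to K \to 0.$$
Since $K_a = E_a$ unless $f'(a)$ is bad, (\ref{fibre}) shows that $Q_K$ is also supported over the bad points. We fix a bad point $y$ and prove in five steps that $Q_K$ vanishes over $y$.

Over a neighbourhood of $y$ we have $K = \co_\Gamma$ and, as $Z$ is reduced, $\cJ = \sHom(\co_{S \times S'},\co_Z)$. This is a sheaf of rank one on the normal variety $S \times S'$. It is $S_2$ because $\co_Z$ is, hence it is reflexive. Since $S$ and $S'$ are rational, the class group of $S \times S'$ is the sum of those of the factors. Thus, over $y$,
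$$\cJ \simeq P \boxtimes P',$$
where $P$ and $P'$ are reflexive of rank one on $S$ and $S'$. In particular $\cJ_b \simeq P \otimes_\C (P' \otimes^L \co_b)$ for $b \in f'^{-1}(y)$. In Steps 1 to 3, $(a,b)$ is a general point of $S' \times S'$. By Lemma \ref{tor} we have $K_b \in D^{\geq -1}$, so that $E_b \in D^{\geq -2}$ and $\cH^{-2}(E_b) \simeq \cH^{-2}(\cJ_b) \simeq P$.

\smallskip

{\em Step 1: $P$ and $P'$ are acyclic.}
As $y$ is bad, Proposition \ref{purity} gives a non-zero morphism $E_a \to E_b$. It is zero on $H^0$ by Lemma \ref{sections}, so it factors through $C_a[1]$. This gives a non-zero morphism $\cH^{-1}(C_a) \to P$, whose cokernel has dimension at most one. The complex $C_a$ is acyclic and supported on the two-dimensional fibre $f^{-1}(y)$, so $H^2(\cH^{-1}(C_a)) = H^1(X,C_a) = 0$. Hence $H^2(P)=0$.

Over a neighbourhood of $y$ we have $Rp'_*\cJ = R\Gamma(P) \otimes P'$. The map $p'_*\co_Z \to p'_*\co_\Gamma$ is an isomorphism and $R^1p'_*\co_Z=0$, so $H^0(P) = H^1(P) = 0$. By symmetry $P'$ is acyclic too. Since this holds at every bad point, we get
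\begin{equation}\label{push}
Rp_*K = \co_X, \qquad Rp'_*K = \co_{X'}.
\end{equation}

\smallskip

{\em Step 2: $\Ext^i(E_a,K_b) = 0$ for $i \leq 0$.}
By Lemma \ref{vanishing} (iii) with $r=1$, this holds for $i<0$, and it is enough to show that every morphism $\phi: E_a \to K_b$ is zero on $H^0$. Let $P'^\vee$ be the derived dual of $P'$ on $X'$, which is acyclic by Serre duality. Define $G$ by the evaluation triangle
$$\RHom(P'^\vee,\co_b) \otimes P'^\vee \to \co_b \to G.$$
On objects supported over $y$ we have $\Phi_\cJ = P \otimes \RHom(P'^\vee,\,\cdot\,)$, so $\Phi_\cJ$ kills the morphism $\co_b \to G$. Therefore the composite $\cJ_b \to E_b \to \Phi(G)$ is zero, and $E_b \to \Phi(G)$ factors through a morphism $\psi: K_b \to \Phi(G)$. As $P'^\vee$ is acyclic, $E_b \to \Phi(G)$ is bijective on $H^0$. Since $H^0(E_b)$ and $H^0(K_b)$ are one-dimensional, $\psi$ is injective on $H^0$.

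Near $a$ and $b$, we have $P'^\vee \simeq \co_{S'}[-2]$. So near $a$, the object $G$ is a direct sum of copies of $\co_{S'}[j]$ with $j \in \{-1,0,1\}$. Since $\co_{S'}$ has depth two at $a$, we get $\Hom(\co_a,G)=0$. By Lemma \ref{sections}, $\psi\phi$ is zero on $H^0$, and hence so is $\phi$.

\smallskip

{\em Step 3: $s=s'$, $[W]_*[S'] = -[S]$, and $S' \times S'$ has coefficient zero in $[Q_K]$.}
Consider the triangle
$$H(K,\co_Z) \to H(\co_Z,\co_Z) \to H(\cJ,\co_Z)$$
at the generic point of $S' \times S'$. By Step 2, (\ref{serre}) and (\ref{fibre}), the first term has no cohomology in degrees $\geq 0$. The second term is concentrated in degree $0$ by Proposition \ref{purity}. The third term is
$$(P'^\vee \otimes \omega_{X'}[4]) \boxtimes N, \qquad N = Rp'_*R\sHom(p^*P,\co_Z).$$
Here $N \in D^{\geq 0}$. Any local morphism $p^*P \to \co_Z$ has its image in $\cJ$, so $\cH^0(N) = \operatorname{End}(P) \otimes P' = P'$. Thus the third term lies in degrees $\geq -2$, and its cohomology in degree $-2$ has length one. It follows that $H(K,\co_Z)$ has a single cohomology sheaf at this point, of length one and in degree $-1$. By (\ref{cycle}), $\tr[W] \circ [Z]$ multiplies $[S']$ by $1-s'$.

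Write $[W]_*[S'] = -\lambda[S]$ and $\tr[W]_*[S] = -\lambda'[S']$. We have just shown that $\lambda'\kappa = s'-1$, and by symmetry $\lambda\kappa' = s-1$. The projection formula gives $\kappa s = \kappa's'$ and $\lambda s = \lambda's'$, so $\lambda'\kappa = \lambda\kappa'$. Therefore $s=s'$, $\kappa = \kappa'$ and $\lambda = \lambda'$. Finally $[Z]-[W]$ equals $S \times S'$ over $y$, and we obtain
$$\kappa+\lambda = s, \qquad \kappa\lambda = s-1.$$
So $\{\kappa,\lambda\} = \{1,s-1\}$. By (\ref{kappa}) we have $\kappa \neq 1$, hence $\lambda = 1$. Thus $\tr[W] \circ [W]$ fixes $[S']$, which by (\ref{cycle}) proves the last claim.

\smallskip

{\em Step 4: $K$ is good, and the components of $\Supp Q_K$ over $y$ are of the form $S' \times B$ or $B \times S'$, with $\dim B \leq 1$.}
Let $B \subset X'$ have codimension $\beta \geq 2$, let $b \in B$ be general and let $a$ be arbitrary. If $B$ does not lie over a bad point, the required vanishing is the one for $\co_Z$. So let $B \subset f'^{-1}(y)$. Then $K_b \in D^{\geq 1-\beta}$ by Lemma \ref{tor}. In the exact sequence
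$$\Ext^{i-1}(E_a,K_b) \to \Ext^{i-1}(\cJ_a,K_b) \to \Ext^i(K_a,K_b) \to \Ext^i(E_a,K_b),$$
the outer terms vanish for $i<\min(0,3-\beta)$, by (\ref{push}) and Lemma \ref{vanishing}. The second term vanishes for $i<2-\beta$, because $\cJ_a \in D^{\leq 0}$. Hence $K$ is good. When $\beta \geq 3$, the same sequence gives
\begin{equation}\label{product}
\Ext^{2-\beta}(K_a,K_b) \simeq \Hom\big(P,\cH^{1-\beta}(K_b)\big) \otimes (P' \otimes \co_a)^*.
\end{equation}

Let $A \times B$ be a component of $\Supp Q_K$ over $y$. By Step 3 and Proposition \ref{purity}, it is not $S' \times S'$. Exchanging the factors if necessary, we may assume that $\beta \geq 3$. The group (\ref{product}) is then non-zero for general $(a,b) \in A \times B$. So $A \subset S'$, and for general $b \in B$ this group is non-zero for every $a \in S'$. As it lies in negative degree, it comes from $Q_K$. Thus $S' \times B \subset \Supp Q_K$, and $A = S'$.

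\smallskip

{\em Step 5: there is no such component.}
By Step 4 and Proposition \ref{purity}, the 3-cycle of $Q_K$ over $y$ is
$$S' \times \gamma'_+ \ - \ \gamma'_- \times S',$$
where $\gamma'_+$ and $\gamma'_-$ are effective 1-cycles in $f'^{-1}(y)$ with the same support. In the same way, the transposed kernel $\tr K$ gives a complex $Q_{\tr K}$ on $X \times X$, whose 3-cycle over $y$ is $S \times \gamma_+ - \gamma_- \times S$, with $\gamma_\pm$ effective in $f^{-1}(y)$.

Transposition reverses the order of convolutions, so the kernel of $\Phi_K\Phi_K^*$ is the transpose of $H(\tr K,\tr K)$. It is therefore $\co_\Delta \oplus R$, where the 3-cycle of $R$ over $y$ is $\gamma_+ \times S - S \times \gamma_-$. Computing $\Phi_K\Phi_K^*\Phi_K$ in two ways, we find that $\Phi_K\Phi_{Q_K} = \Phi_R\Phi_K$ on Grothendieck groups. We apply this to $\co_{S'}$ and compare the Chern characters in $H^6(X,\mathbb Q)$. The Chern character of $\Phi_{Q_K}(\co_{S'})$ starts with $-s\gamma'_-$, and that of $\Phi_K(\co_{S'})$ starts with $-[S]$ by Step 3. We get $-s\,[W]_*\gamma'_- = -s\,\gamma_+$. Since $\tr[W]_*c_1(L) = c_1(L')$, this gives
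$$L' \cdot \gamma'_- = L \cdot \gamma_+ \geq 0.$$
But $L'^{-1}$ is $f'$-ample, so $\gamma'_- = 0$.

Hence $B$ is a point for all the components of Step 4. If there were such a component, the 2-cycle of $\Phi_{Q_K}(\co_{X'})$ would contain $S'$ with a positive coefficient. However, (\ref{push}) gives $\Phi_K(\co_{X'}) = \co_X$ and, by adjunction, $\Phi_K^*(\co_X) = \co_{X'}$. So $\Phi_{Q_K}(\co_{X'}) = 0$.

\smallskip

We conclude that $Q_K=0$, and $\Phi_K$ is an equivalence by Lemma \ref{splitting}. The statement on motives is proved exactly as the implication (a) $\Rightarrow$ (b) of Theorem \ref{criterion}. \fin

\section{Examples}

We show that both cases of Theorem \ref{dichotomy} occur, and that neither kernel can replace the other.

\begin{exam}\label{ex1}
\rm For the Mukai flop of a plane $S \simeq \p^2$ with normal bundle $\Omega_S$, we have $S \cdot S = S' \cdot S' = 3$ and $[\Gamma]_*[S'] = -2[S]$ (see \cite[section 6]{LLW}). The graph does not preserve the intersection form, so by (\ref{cycle}) it does not give an equivalence. On the other hand $[Z]_*[S'] = [S]$, so there is no bad point, and we recover the equivalence of \cite{Ka} and \cite{Na1}.
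\end{exam}

\begin{exam}\label{ex2}
\rm We construct a flop of smooth projective fourfolds, with one two-dimensional fibre on each side, for which $\Phi$ is not an equivalence and $\Phi_{\co_\Gamma}$ is one.

Let $(\C^*)^2$ act on $\C^7$, with coordinates $u = (u_0,u_1)$, $v = (v_0,v_1)$, $\xi$, $\eta$, $\zeta$ of respective weights
$$(1,0), \quad (0,1), \quad (-1,0), \quad (0,-1), \quad (-1,-1).$$
Consider the normal invariant hypersurface
$$u_0\xi + v_0\eta + u_1v_1\zeta = 0.$$
Its affine quotient $Y^\circ$ is embedded in $\C^2 \oplus \C^2 \oplus (\C^2 \otimes \C^2)$ by the invariants $(\xi u,\ \eta v,\ \zeta\, u \otimes v)$. Let $X^\circ$ and $X'^\circ$ be its GIT quotients for the opposite characters $(-1,-2)$ and $(1,2)$. The semistable loci are
$$\{(\zeta u,\ \zeta\eta,\ \xi\eta) \neq 0\} \qquad \mbox{and} \qquad \{u \neq 0,\ v \neq 0\}.$$
On both of them the hypersurface is smooth and the action is free. The seven weights add up to zero, so $X^\circ$ and $X'^\circ$ are smooth fourfolds with trivial canonical bundle. The orbits lying in both loci are closed, and their complement has codimension two in each locus. So $X^\circ$ and $X'^\circ$ are small resolutions of $Y^\circ$, and they are related by a flop since the characters are opposite.

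To compactify, let $\C^*$ scale $(\xi,\eta,\zeta)$. This makes $Y^\circ$ the cone over a projective threefold $V$, and we let $Y$ be the projective cone. Over $Y^\circ \setminus \{0\}$, the two resolutions are pulled back from a flop of smooth threefolds over $V$. Pulling this flop back to the line bundle $Y \setminus \{0\} \to V$ extends $X^\circ, X'^\circ$ to a flop $X \to Y \leftarrow X'$ of smooth projective fourfolds. Away from the vertex, its fibres have dimension at most one.

The fibre of $X$ over the vertex is the union of the plane $S = \{v = \xi = 0\}$ and the line $\{u=v=0\}$. The variety $X'^\circ$ is the total space of the bundle
$$N' = \ker\Big((u_0,v_0,u_1v_1): \co(-1,0) \oplus \co(0,-1) \oplus \co(-1,-1) \to \co\Big)$$
over $S' = \p^1 \times \p^1$, and its fibre over the vertex is the zero section. Thus $S' \cdot S' = c_2(N') = 3$.

Let us compute $Z$, writing $(u',v')$ for the coordinates on $S'$. Over $Y^\circ$, it is cut out in $X^\circ \times S'$ by the conditions $\xi u \in \C u'$, $\eta v \in \C v'$ and $\zeta\, u \otimes v \in \C\, u' \otimes v'$. Since $(\eta,\zeta u) \neq 0$ on $X^\circ$, these imply $v = ev'$ for some $e$. Put $\delta = u_0u'_1 - u_1u'_0$ and $g = v'_0\eta + u_1v'_1\zeta$. In the smooth sixfold with coordinates $u,e,\xi,\eta,\zeta,u',v'$, the ideal of $Z$ is $(u_0\xi+eg,\ \xi\delta,\ \zeta e\delta)$. As $(\xi,\zeta) \neq 0$, this is the ideal of maximal minors of
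$$\begin{pmatrix} \delta & -g & u_0 \\ 0 & \xi & e \end{pmatrix}.$$
It has codimension two, so $Z$ is Cohen--Macaulay over $Y^\circ$. At the generic point of $S \times S'$ the ideal is $(\xi,e)$, so $Z$ is reduced over $Y^\circ$. By the construction of $X$ and $X'$, both properties extend to infinity. Hence Theorem \ref{dichotomy} applies.

It remains to compute $[\Gamma]_*[S']$. Fix general values of $(u,\eta)$ and set $\zeta=1$. The equation then expresses $\xi$ as a linear function of $v$, and defines a plane $\Pi \subset X^\circ$ with coordinates $v$, which meets $S$ transversally at one general point. The coefficient of $[S]$ in $[\Gamma]_*[S']$ is the intersection number of $S'$ with the strict transform $\Pi'$ of $\Pi$. Now $\Pi'$ is the blow-up of $\Pi$ at the origin, embedded as a line subbundle $\co(-1) \subset N'|_\ell$, where $\ell = \{u\} \times \p^1$. By the excess intersection formula,
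$$\Pi' \cdot S' = \deg\big(N'|_\ell/\co(-1)\big) = -2+1 = -1.$$
Therefore $[\Gamma]_*[S'] = -[S]$ and $[Z]_*[S'] = 2[S]$. Since $\kappa = 2$ and $\kappa'$ is an integer, the vertex is a bad point. So $\Phi$ is not an equivalence, whereas $\Phi_{\co_\Gamma}$ is one by Theorem \ref{dichotomy}.
\end{exam}

\end{document}
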